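\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hdiv}{\mathcal{H}_{\rm div0}}
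\newcommand{\Oe}{\Omega_{\rm e}}
\newcommand{\Om}{\Omega_{\rm m}}
\newcommand{\Op}{\Omega_{\rm p}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\sexc}{\sigma_{\rm exc}}
\newcommand{\spt}{\sigma_{\rm pt}}
\newcommand{\Pac}{\mathbb{P}_{\rm ac}}
\newcommand{\Rac}{R_{\rm ac}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Limiting absorption, limiting amplitude and interface resonance\\ for a Drude half-plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with transverse electric waves in a medium made of a half-plane of vacuum and a half-plane of lossless Drude material. Cassier, Hazard and Joly established the limiting absorption and limiting amplitude principles for this medium, and described its interface resonance. Their proof uses a generalized Fourier transform and detailed estimates of its kernel. We give a short, self-contained proof which needs neither. Decoupling the half-planes by a Dirichlet condition splits the spectral density into bulk, interface and plasmonic parts. These are expressed through one Fourier--Laplace transform per half-plane, and their H\"older continuity is then elementary. The function spaces are those of the original theorems, and the range of H\"older exponents is larger.
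\end{abstract}

\section{Introduction}

The permittivity and the permeability of a Drude material depend on the frequency, and both are negative at low frequencies. A plane interface between such a material and the vacuum refracts waves negatively and guides surface plasmons. Suppose that a time-harmonic source is switched on at $t=0$. The \emph{limiting amplitude principle} says that the field eventually oscillates at the frequency of the source. The \emph{limiting absorption principle} identifies the amplitude of this oscillation as a boundary value of the resolvent. Cassier, Hazard and Joly \cite{CHJ2} proved both principles for this interface. They also proved that the field can grow linearly in time when both relative coefficients equal $-1$ at the frequency of the source. Our purpose is to give a simpler proof of these theorems.

The spectral approach to the two principles goes back to Eidus \cite{Eid65,Eid69}. It reduces them to the H\"older continuity of the spectral density in weighted spaces; see also Ben-Artzi and Devinatz \cite{BD}. For stratified media, the density can be studied through eigenfunction expansions, as in Wilcox \cite{Wil} and Weder \cite{Wed}, or through the resolvent kernels of one-dimensional operators, as in Ben-Artzi, Dermenjian and Monsef \cite{BDM}. For the Drude interface, the only proof we know of takes the first route. A generalized Fourier transform is constructed in \cite{CHJ1} and its kernel is estimated in \cite{CHJ2}; the later account \cite{CJ} follows the same method. The generalized eigenfunctions are defined on five spectral zones of the wavenumber--frequency plane, and they are singular at the boundaries of these zones. Most of the work consists in bounding them and their frequency derivatives, and then in integrating the bounds over sections of the zones, which move with the frequency.

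Much of this singular behaviour comes from writing the density as a sum of squares, and the limiting principles do not require such a form. We write instead the one-dimensional Green function as the Dirichlet Green function of the two half-lines plus a term of rank one. The data then enter only through their Fourier--Laplace transforms on the half-planes. These transforms are H\"older continuous when the wavenumber and the decay rate are regarded as \emph{independent} variables. Two substitutions put all the integrals on fixed intervals, and what remains is to estimate differences of square roots. No eigenfunction expansion, decomposition into zones or derivative estimate of eigenfunctions is needed.

Several ingredients are borrowed. The reduction to a scalar Sturm--Liouville equation and the use of Stone's formula come from \cite{CHJ1}. The lower bound \eqref{eq.Wlow}, the exchange of weights for H\"older regularity, the spaces and integrations by parts of \S\ref{s.threshold}, and the classical arguments of \S\ref{s.principles} are found in \cite{CHJ2}. The splitting of the Green function is an elementary case of Krein's resolvent formula (see, e.g., \cite{GM}). Mandel and Scheider \cite{MS} used one-sided transforms to prove $L^p$--$L^q$ resolvent bounds for a step potential. We prove all that we use from these sources, and rely only on textbook spectral theory and Fourier analysis.

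The paper is arranged as follows. Section \ref{s.model} presents the model, states the two main theorems and computes the one-dimensional resolvent. The spectral density is constructed and estimated in \S\ref{s.density}, and the theorems are deduced in \S\ref{s.principles}. Section \ref{s.threshold} treats the plasmonic frequency in the non-critical case, where other spaces are used. The eigenvalues are examined in the appendix.

\section{Mathematical model and main results}\label{s.model}

\subsection{Mathematical model}

The vacuum occupies $\R^2_-=\{(x,y)\mid x<0\}$ and the Drude material occupies $\R^2_+=\{(x,y)\mid x>0\}$. Let $\one_\pm$ be the indicator function of $\{\pm x>0\}$. The unknowns are the electric field $E$, the magnetic field $\bH=(H_x,H_y)$, and the induced currents $J$ and $\bK=(K_x,K_y)$, which vanish in $\R^2_-$. In the absence of sources,
\begin{align*}
\varepsilon_0\,\partial_tE-\curl\bH+J&=0, & \partial_tJ&=\varepsilon_0\Oe^2\,\one_+E,\\
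\mu_0\,\partial_t\bH+\bcurl E+\bK&=0, & \partial_t\bK&=\mu_0\Om^2\,\one_+\bH,
\end{align*}
where $\Oe,\Om>0$, $\bcurl E=(\partial_yE,-\partial_xE)$ and $\curl\bH=\partial_xH_y-\partial_yH_x$. The case $\Oe=\Om$ is called \emph{critical}.

We take $\sqrt{\varepsilon_0}\,E$, $\sqrt{\mu_0}\,\bH$, $J/(\sqrt{\varepsilon_0}\,\Oe)$ and $\bK/(\sqrt{\mu_0}\,\Om)$ as new unknowns, and $\sqrt{\varepsilon_0\mu_0}\,(x,y)$ as new coordinates. This leaves the frequencies unchanged and replaces the norms of \cite{CHJ2} by equivalent ones. The system becomes $\partial_t\bU+\rmi\bbA\bU=0$ in
\[
\cH:=\{\bU=(E,\bH,J,\bK)\in L^2(\R^2)^6\mid J=0\text{ and }\bK=0\text{ in }\R^2_-\},
\]
with the Hamiltonian
\begin{equation}\label{eq.A}
\bbA\bU:=\rmi\,\big(\curl\bH-\Oe J,\ -\bcurl E-\Om\bK,\ \Oe\one_+E,\ \Om\one_+\bH\big).
\end{equation}
Its domain is defined by $E\in H^1(\R^2)$ and $\curl\bH\in L^2(\R^2)$. It is selfadjoint, being a bounded symmetric perturbation of the Maxwell operator of the vacuum. We denote its spectral measure by $\bbE$, and we set
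\[
\Hdiv:=\{\bU\in\cH\mid\dive\bH=0\text{ in }\R^2_\pm\text{ and }\dive\bK=0\text{ in }\R^2_+\}.
\]

\subsection{Statement of the main results}

The plasmonic frequency, the cross-point frequency and the exceptional set are
\[
\Op:=\frac{\Om}{\sqrt2},\qquad\Oc:=\frac{\Oe\Om}{\sqrt{\Oe^2+\Om^2}},\qquad
\sexc:=\begin{cases}\{0,\pm\Om,\pm\Op\}&\text{if }\Oe\neq\Om,\\ \{0,\pm\Om\}&\text{if }\Oe=\Om.\end{cases}
\]
Both $\Op$ and $\Oc$ are smaller than $\Om$, and they coincide exactly in the critical case. Let $\spt$ be the set of eigenvalues of $\bbA$, and put $\bbP_\lambda:=\bbE(\{\lambda\})$ and $\Pac:=\bbE(\R\setminus\spt)$. The following facts are due to \cite{CHJ1}. A proof is given in the appendix.

\begin{proposition}\label{p.point}
We have $\spt=\{0,\pm\Om\}$ if $\Oe\ne\Om$, and $\spt=\{0,\pm\Om,\pm\Op\}$ if $\Oe=\Om$. All the eigenvalues have infinite multiplicity. The orthogonal complement of the eigenspaces of $0$ and $\pm\Om$ is $\Hdiv$.
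\end{proposition}

\subsubsection{The limiting absorption principle}

For $s\in\R$, let $\cH_s$ be the weighted version of $\cH$ with norm
\[
\|\bU\|_s:=\big\|(1+x^2)^{s/2}(1+y^2)^{s/2}\,\bU\big\|_{L^2}.
\]
The inner product of $\cH$ extends to a duality $\langle\cdot,\cdot\rangle$ between $\cH_{-s}$ and $\cH_s$. We write $\bbC^\pm:=\{\zeta\mid\pm\Imag\zeta>0\}$ and $\Rac(\zeta):=(\bbA-\zeta)^{-1}\Pac$. For $s>1/2$ and a compact set $\cK\subset\bbC$, the admissible exponents are
\[
\Gamma_\cK:=\begin{cases}(0,s-1/2)\cap(0,1)&\text{if }\cK\cap\{\pm\Oc\}=\varnothing,\\
(0,s-1/2)\cap(0,1/2]&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Limiting absorption principle]\label{t.abs}
Let $s>1/2$. The map $\Rac:\bbC^\pm\to B(\cH_s,\cH_{-s})$ has a norm-continuous extension $\Rac^\pm$ to $\overline{\bbC^\pm}\setminus\sexc$. For every compact set $\cK\subset\overline{\bbC^\pm}\setminus\sexc$ and every $\gamma\in\Gamma_\cK$, there is a constant $C$ such that
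\[
\big\|\Rac^\pm(\zeta')-\Rac^\pm(\zeta)\big\|_{B(\cH_s,\cH_{-s})}\le C\,|\zeta'-\zeta|^\gamma\qquad\text{for all }\zeta,\zeta'\in\cK.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{CHJ2}, the condition $\gamma<1/2$ is imposed as soon as $\cK$ meets $\{\pm\Oe,\pm\Oc\}$. The value $\gamma=1/2$ at $\pm\Oe$, for $s>1$, is obtained there by a separate argument. Theorem \ref{t.abs} contains both statements. It also shows that $\pm\Oe$ imposes no restriction, and that $\gamma=1/2$ is allowed at $\pm\Oc$ when $s>1$.
\end{remark}

\subsubsection{The limiting amplitude principle}

Let $\omega\in\R$ and $\bG\in\cH$. By Duhamel's formula, the solution of
\[
\partial_t\bU+\rmi\bbA\bU=\bG\,\rme^{-\rmi\omega t}\quad(t>0),\qquad\bU(0)=0,
\]
is $\bU(t)=\phi_{\omega,t}(\bbA)\bG$, where
\[
\phi_{\omega,t}(\lambda):=\rmi\,\frac{\rme^{-\rmi\lambda t}-\rme^{-\rmi\omega t}}{\lambda-\omega}\quad\text{if }\lambda\ne\omega,\qquad\phi_{\omega,t}(\omega):=t\,\rme^{-\rmi\omega t}.
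\]

\begin{theorem}[Limiting amplitude principle and resonance]\label{t.amp}
Let $s>1/2$, $\omega\in\R\setminus\sexc$ and $\bG\in\cH_s$. Then
\begin{equation}\label{eq.amp}
\lim_{t\to+\infty}\Big\|\bU(t)+\rmi\,\rme^{-\rmi\omega t}\Rac^+(\omega)\bG-\sum_{\lambda\in\spt}\phi_{\omega,t}(\lambda)\,\bbP_\lambda\bG\Big\|_{-s}=0.
\end{equation}
The sum vanishes if $\bG$ lies in the range of $\Pac$, which is $\Hdiv$ when $\Oe\ne\Om$. If $\Oe=\Om$ and $\bG\in\Hdiv$, it reduces to the two terms $\lambda=\pm\Op$.
\end{theorem}

The last two assertions are the two parts of \cite[Theorem 4]{CHJ2}. In the critical case with $\omega=\pm\Op$, the sum contains the linearly growing term $t\,\rme^{-\rmi\omega t}\,\bbP_\omega\bG$. This is the interface resonance.

\subsection{The resolvent of the reduced Hamiltonian}

Define $\hat\bU(x,k)$ by taking the transform $(2\pi)^{-1/2}\int\rme^{-\rmi ky}\,\bU(x,y)\,\rmd y$ and dividing its six components by $1,1,\rmi,\rmi,\rmi,-1$ respectively. This unitary map turns $\bbA$ into the direct integral of the selfadjoint operators
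\[
\bbA_k(E,\bH,J,\bK):=\big(\bD^\top\bH+\Oe J,\ \bD E+\Om\bK,\ \Oe\one_+E,\ \Om\one_+\bH\big),
\]
whose coefficients are real and whose domain is defined by $E,H_y\in H^1(\R)$. Here $\bD u:=(ku,\partial_xu)$, and $\top$ denotes the formal transpose, without conjugation: $\bD^\top\bH=kH_x-\partial_xH_y$. Spectral projections of a direct integral act fibre by fibre \cite[Theorem XIII.85]{RS}. Thus, if $\bbE_k$ is the spectral measure of $\bbA_k$,
\begin{equation}\label{eq.fibre}
\|\bbE(S)\bU\|^2=\int_\R\|\bbE_k(S)\hat\bU(\cdot,k)\|^2\,\rmd k\qquad\text{for every Borel set }S.
\end{equation}

For $\zeta\notin\{0,\pm\Om\}$, put
\[
\varepsilon_-=\mu_-:=1,\quad\varepsilon_+:=1-\frac{\Oe^2}{\zeta^2},\quad\mu_+:=1-\frac{\Om^2}{\zeta^2},\quad m_\pm:=\zeta\mu_\pm,\quad q_\pm:=\zeta^2\varepsilon_\pm\mu_\pm.
\]
Let $\zeta\in\bbC^+$. Then $\zeta\varepsilon_\pm$ and $m_\pm$ belong to $\bbC^+$, so their product $q_\pm$ is not in $[0,\infty)$. We can therefore define
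\[
\theta_\pm:=\sqrt{k^2-q_\pm}\ \text{ with }\Real\theta_\pm>0,\qquad W:=\frac{\theta_+}{m_+}+\frac{\theta_-}{m_-}.
\]
The identity $2(\Real\theta_\pm)\,\theta_\pm/m_\pm=(|\theta_\pm|^2+k^2)/m_\pm-\zeta\varepsilon_\pm$ shows that
\begin{equation}\label{eq.sign}
\Imag(\theta_\pm/m_\pm)<0,\quad\text{hence}\quad\Imag W<0\qquad(\zeta\in\bbC^+).
\end{equation}
In this subsection, $\varepsilon$, $m$ and $\theta$ denote the functions of $x$ equal to $\varepsilon_\pm$, $m_\pm$ and $\theta_\pm$ for $\pm x>0$. We set
\[
\psi(x):=\rme^{-\theta|x|},\qquad\bbV u:=\Big(u,\ \frac{\bD u}{m},\ \frac{\Oe}{\zeta}\one_+u,\ \frac{\Om}{\zeta}\one_+\frac{\bD u}{m}\Big),
\]
and we introduce the Dirichlet Green function of the two half-lines:
\[
g(x,x'):=m\,\frac{\rme^{-\theta|x-x'|}-\rme^{-\theta|x+x'|}}{2\theta}\quad\text{if }xx'>0,\qquad g(x,x'):=0\quad\text{otherwise}.
\]

\begin{lemma}\label{l.res}
Let $\bF=(F_E,\bF_H,F_J,\bF_K)$ be smooth and compactly supported in $\R\setminus\{0\}$, with $F_J=0$ and $\bF_K=0$ for $x<0$. For $\zeta\in\bbC^+$,
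\begin{equation}\label{eq.res}
\big((\bbA_k-\zeta)^{-1}\bF,\bF\big)=T(\zeta)+\iint\Big(g(x,x')+\frac{\psi(x)\psi(x')}{W}\Big)\,(\bbV^\top\bF)(x')\,(\bbV^\top\overline{\bF})(x)\,\rmd x\,\rmd x',
\end{equation}
where $T$ is a rational function, real on the real axis, with poles in $\{0,\pm\Om\}$.
\end{lemma}

\begin{proof}
Put $\widetilde\bF:=\bF_H+\Om\bF_K/\zeta$. The last three equations of $(\bbA_k-\zeta)\bU=\bF$ express $\bH$, $J$ and $\bK$ in terms of $E$:
\begin{equation}\label{eq.elim}
\bU=\bbV E-\Big(0,\ \frac{\widetilde\bF}{m},\ \frac{F_J}{\zeta},\ \frac{\Om}{\zeta}\one_+\frac{\widetilde\bF}{m}+\frac{\bF_K}{\zeta}\Big).
\end{equation}
The first equation then reads $LE=f$, where
\[
L:=\bD^\top m^{-1}\bD-\zeta\varepsilon=-\partial_x\,m^{-1}\partial_x+\theta^2/m,\qquad f:=F_E+\Oe F_J/\zeta+\bD^\top(\widetilde\bF/m)=\bbV^\top\bF.
\]
The function $u:=\int g(\cdot,x')f(x')\,\rmd x'$ solves $Lu=f$ on each half-line and vanishes at $0$, and $m^{-1}\partial_xu$ jumps by $\int\psi f$ at $0$. Hence $Lu=f-(\int\psi f)\,\delta_0$. Likewise $L\psi=W\delta_0$. So $E=u+W^{-1}(\int\psi f)\,\psi$ solves $LE=f$. Both $E$ and $m^{-1}\partial_xE$ belong to $H^1(\R)$, so that \eqref{eq.elim} lies in the domain of $\bbA_k$.

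Take the inner product of \eqref{eq.elim} with $\bF$. The term $\bbV E$ gives the double integral. The other term gives a rational function $T$, which for real $\zeta$ equals $-\int\big(|\widetilde\bF|^2/m+(|F_J|^2+|\bF_K|^2)/\zeta\big)\,\rmd x$.
\end{proof}

\section{The spectral density}\label{s.density}

\subsection{Motivation and main result}

Theorems \ref{t.abs} and \ref{t.amp} concern functions of $\bbA$ which become singular at $\lambda=\omega$ in the limit. Both will follow from the next result.

\begin{theorem}\label{t.density}
Let $s>1/2$. There are operators $\bbM_\lambda\in B(\cH_s,\cH_{-s})$, $\lambda\in\R\setminus\sexc$, such that
\begin{equation}\label{eq.calculus}
f(\bbA)\,\Pac=\int_\R f(\lambda)\,\bbM_\lambda\,\rmd\lambda
\end{equation}
for every bounded Borel function $f$ with compact support in $\R\setminus\sexc$. On each compact interval $I\subset\R\setminus\sexc$, the map $\lambda\mapsto\bbM_\lambda$ is H\"older continuous in norm, with any exponent $\gamma\in\Gamma_I$.
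\end{theorem}

By \eqref{eq.A}, complex conjugation changes $\bbA$ into $-\bbA$. It also preserves the weighted norms. It is therefore enough to consider frequencies in
\[
\cO:=(0,\infty)\setminus\{\Om\}.
\]
Let $\cD$ be the space of smooth fields of $\cH$ with compact support in $\{x\ne0\}$. It is dense in $\cH_s$. For $\bU\in\cD$, we compute the density of the scalar measure $\|\bbE(\cdot)\bU\|^2$ in \S\ref{ss.formula} and estimate it in \S\ref{ss.holder}.

\subsection{The components of the spectral density}\label{ss.formula}

\textbf{Boundary values.} As $\zeta\in\bbC^+$ tends to $\lambda\in\cO$, every limit point of $\theta_\pm$ is a square root of $k^2-q_\pm$ with $\Real\theta_\pm\ge0$ and, by \eqref{eq.sign}, $\Imag(\theta_\pm/m_\pm)\le0$. There is only one such root. So $\theta_\pm$ and $W$ extend continuously to $\cO$, with
\begin{equation}\label{eq.theta}
\theta_\pm=\begin{cases}(k^2-q_\pm)^{1/2}&\text{if }k^2\ge q_\pm,\\ -\rmi\,\sgn(m_\pm)\,(q_\pm-k^2)^{1/2}&\text{if }k^2\le q_\pm.\end{cases}
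\end{equation}
For $\lambda\in\cO$, define
\[
r_\pm:=\max(q_\pm,0)^{1/2},\qquad\rho:=\max(r_+,r_-)\ge\lambda.
\]
We shall use twice the elementary inequality
\begin{equation}\label{eq.quadrant}
|z+z'|\ge\max(|z|,|z'|)\qquad\text{if $z$ and $z'$ lie in the same closed quadrant of }\bbC.
\end{equation}
The two numbers $\theta_\pm/m_\pm$ belong to $\R\cup-\rmi[0,\infty)$. If $|k|\le\rho$, at least one of them is in $-\rmi[0,\infty)$. Hence
\begin{equation}\label{eq.Wlow}
|W|\ge\max_\pm|\theta_\pm/m_\pm|\qquad\text{for }|k|\le\rho.
\end{equation}

\textbf{The zeros of $W$.} A direct computation gives
\begin{equation}\label{eq.algebra}
\theta_+^2-\theta_-^2=q_--q_+=(\Oe^2+\Om^2)\,\frac{\lambda^2-\Oc^2}{\lambda^2},\qquad\mu_+^2-1=2\Om^2\,\frac{\Op^2-\lambda^2}{\lambda^4}.
\end{equation}
Let $\Lambda$ be the open interval with endpoints $\Oc$ and $\Op$, which is empty in the critical case. On $\Lambda$ we have $\mu_+<0$, and we define positive functions $\tau$ and $\kappa$ by
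\begin{equation}\label{eq.tau}
\tau^2:=\frac{q_--q_+}{\mu_+^2-1}=\frac{(\Oe^2+\Om^2)\,\lambda^2}{2\Om^2}\;\frac{\lambda^2-\Oc^2}{\Op^2-\lambda^2},\qquad\kappa^2:=\lambda^2+\tau^2.
\end{equation}

\begin{lemma}\label{l.zeros}
Let $\lambda\in\cO$ and $|k|\ne\Oc$. If $\Oe\ne\Om$, then $W=0$ if and only if $\lambda\in\Lambda$ and $|k|=\kappa(\lambda)$; in this case $\theta_-=\tau$ and $\theta_+=-\mu_+\tau$. If $\Oe=\Om$, then $W=0$ if and only if $\lambda=\Op<|k|$.
\end{lemma}

\begin{proof}
Suppose that $W=0$. If $|k|\le\rho$, then \eqref{eq.Wlow} gives $\theta_+=\theta_-=0$, so $|k|=\lambda=\Oc$, which is excluded. Hence $\theta_\pm>0$. Now $W=0$ means $\theta_+=-\mu_+\theta_-$. For positive $\theta_\pm$, this is equivalent to
\[
\mu_+<0\quad\text{and}\quad(\mu_+^2-1)\,\theta_-^2=q_--q_+.
\]
By \eqref{eq.algebra}, it holds exactly when either $\lambda=\Op=\Oc$, or $\lambda\in\Lambda$ and $\theta_-=\tau$. Since $\theta_-^2=k^2-\lambda^2$, these are the points listed in the statement. Conversely, at these points $\theta_-^2>0$ and $\theta_+^2=\mu_+^2\theta_-^2$, so $W=0$.
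\end{proof}

\textbf{The Fourier--Laplace transforms.} Fix $\bU\in\cD$. For \emph{independent} variables $k\in\R$, $\vartheta\in\bbC$ with $\Real\vartheta\ge0$, and $\lambda\in\cO$, put
\begin{equation}\label{eq.a}
a_\pm(k,\vartheta,\lambda):=\Big(1,\ \frac{k}{m_\pm},\ \frac{\mp\vartheta}{m_\pm},\ \frac{\Oe}{\lambda},\ \frac{\Om k}{\lambda m_\pm},\ \frac{\mp\Om\vartheta}{\lambda m_\pm}\Big)\cdot\int_{\pm x>0}\rme^{-\vartheta|x|}\,\hat\bU(x,k)\,\rmd x,
\end{equation}
where the dot product is bilinear. By integration by parts, $a_\pm=\int_{\pm x>0}\rme^{-\vartheta|x|}\,\bbV^\top\hat\bU\,\rmd x$, with $\bbV$ taken at $\zeta=\lambda$. We need two combinations of these functions:
\begin{align*}
b_\pm(r,\varphi,\lambda)&:=a_\pm(r\cos\varphi,\ \rmi r\sin\varphi,\ \lambda)-a_\pm(r\cos\varphi,\ -\rmi r\sin\varphi,\ \lambda),\\
N(k,\vartheta_+,\vartheta_-,\lambda)&:=\Big(\sum_\pm a_\pm(k,\vartheta_\pm,\lambda)\Big)\ \overline{\Big(\sum_\pm a_\pm(k,\overline{\vartheta_\pm},\lambda)\Big)}.
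\end{align*}
The bulk, interface and plasmonic components of the density are
\begin{align}
M^\pm(\lambda)&:=\frac{|m_\pm|}{4\pi}\int_0^\pi|b_\pm(r_\pm,\varphi,\lambda)|^2\,\rmd\varphi,\label{eq.Mbulk}\\
M^{\rm int}(\lambda)&:=\frac1\pi\,\Imag\int_{-\rho}^{\rho}\frac{N(k,\theta_+,\theta_-,\lambda)}{W}\,\rmd k,\label{eq.Mint}\\
M^{\rm pl}(\lambda)&:=\frac{\lambda\,\mu_+^2\,\tau}{\kappa\,|\mu_+^2-1|}\sum_{k=\pm\kappa}N(k,-\mu_+\tau,\tau,\lambda)\quad\text{if }\lambda\in\Lambda,\qquad M^{\rm pl}(\lambda):=0\quad\text{otherwise}.\label{eq.Mpl}
\end{align}
The integral \eqref{eq.Mint} converges absolutely, since \eqref{eq.Wlow} gives $|W|\ge(\rho^2-k^2)^{1/2}/\max_\pm|m_\pm|$. We set
\[
M_{\bU}:=M^++M^-+M^{\rm int}+M^{\rm pl}.
\]

\begin{proposition}\label{p.formula}
Let $\bU\in\cD$, and let $S\subset\cO$ be a Borel set, with $\Op\notin S$ in the critical case. Then
\[
\|\bbE(S)\bU\|^2=\int_SM_{\bU}(\lambda)\,\rmd\lambda.
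\]
\end{proposition}

\begin{proof}
We use the Stieltjes--Stone inversion formulas. If $\nu$ is a finite positive measure and $\Phi(\zeta)=\int(\lambda-\zeta)^{-1}\rmd\nu(\lambda)$, then $\nu(\{\lambda\})=\lim_{\eta\searrow0}(-\rmi\eta)\,\Phi(\lambda+\rmi\eta)$. Moreover $\rmd\nu=\pi^{-1}\Imag\Phi(\lambda)\,\rmd\lambda$ on any open interval to which $\Phi$ extends continuously from $\bbC^+$.

Fix $k$ with $|k|\ne\Oc$, and take $\bF=\hat\bU(\cdot,k)$ and $\nu=\|\bbE_k(\cdot)\bF\|^2$. Then $\Phi$ is given by \eqref{eq.res}. The kernel $g$ is an entire function of $\theta_\pm$, and $\bF$ has compact support. So $\Phi$ extends continuously to $\cO$ minus the zeros of $W$, which are finite in number by Lemma \ref{l.zeros} and \eqref{eq.tau}. On $\cO$, the measure $\nu$ thus consists of the density $\pi^{-1}\Imag\Phi$ and of possible atoms at these zeros. We insert each part in \eqref{eq.fibre}.

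\emph{Step 1: the density.} At a real frequency, $T$ and the coefficients of $\bbV$ are real. As $g$ is symmetric, its contribution to $\Imag\Phi$ is obtained by replacing it with $\Imag g$. By \eqref{eq.theta}, for $\pm x>0$ and $\pm x'>0$,
\[
\Imag g(x,x')=\frac{|m_\pm|}{|\theta_\pm|}\,\sin(|\theta_\pm|x)\,\sin(|\theta_\pm|x')\quad\text{if }|k|<r_\pm,\qquad\Imag g(x,x')=0\quad\text{otherwise}.
\]
The rank-one term of \eqref{eq.res} equals $N/W$, with $N=N(k,\theta_+,\theta_-,\lambda)$. Therefore
\[
\Imag\Phi(\lambda)=\sum_\pm\one_{\{|k|<r_\pm\}}\,\frac{|m_\pm|}{4|\theta_\pm|}\,\big|a_\pm(k,\rmi|\theta_\pm|,\lambda)-a_\pm(k,-\rmi|\theta_\pm|,\lambda)\big|^2+\Imag\frac NW.
\]
The last term vanishes for $|k|>\rho$, where $\theta_\pm$, $N$ and $W$ are real. Integrate in $k$, putting $k=r_\pm\cos\varphi$ in the first two terms. By Tonelli's theorem, the densities contribute $\int_S(M^++M^-+M^{\rm int})\,\rmd\lambda$ to \eqref{eq.fibre}.

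\emph{Step 2: the atoms.} In the critical case there are none in $S$, by Lemma \ref{l.zeros}. Otherwise, consider a zero $k=\pm\kappa(\lambda)$, $\lambda\in\Lambda$. There $\theta_\pm>0$, so $W$ is analytic in $(k,\zeta)$ nearby. Since $\Imag W<0$ in $\bbC^+$, the zero in $\zeta$ is simple and $\partial_\lambda W<0$. The atom therefore has mass $N/|\partial_\lambda W|$. Furthermore,
\[
\partial_kW=\frac{k}{m_+\theta_+}+\frac{k}{m_-\theta_-}=\frac{k\,(\mu_+^2-1)}{\lambda\,\mu_+^2\,\tau}\ne0.
\]
Differentiating $W(\kappa(\lambda),\lambda)=0$ gives $|\rmd\kappa/\rmd\lambda|=|\partial_\lambda W/\partial_kW|\ne0$, so $\kappa$ is strictly monotone on $\Lambda$. The substitutions $k=\pm\kappa(\lambda)$ turn $N\,\rmd k/|\partial_\lambda W|$ into $N\,\rmd\lambda/|\partial_kW|$. Hence the atoms contribute $\int_SM^{\rm pl}\,\rmd\lambda$.
\end{proof}

\subsection{H\"older regularity of the components}\label{ss.holder}

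We fix a compact interval $I\subset\cO$, an exponent $\gamma\in\Gamma_I$, and $\bU\in\cD$ with $\|\bU\|_s\le1$. The constants hidden in $\lesssim$ and $\gtrsim$ may depend on $I$, $s$, $\gamma$, $\Oe$ and $\Om$, but not on $\bU$. The same holds for all the bounds and H\"older constants below. For $\lambda,\lambda'\in I$ we put $\delta:=|\lambda'-\lambda|$. A prime marks a quantity evaluated at $\lambda'$, and $\Delta X:=X'-X$. The functions $q_\pm$, $m_\pm$, $1/m_\pm$ and $\rho$ are Lipschitz on $I$, and $m_\pm$ has constant sign there.

The weights enter only through the following lemma.

\begin{lemma}\label{l.a}
For $\lambda\in I$ and the other variables in bounded sets, $a_\pm$, $b_\pm$ and $N$ are bounded and jointly $\gamma$-H\"older continuous in all their variables.
\end{lemma}

\begin{proof}
Since $s-\gamma>1/2$, the Cauchy--Schwarz inequality gives $\iint(1+|x|+|y|)^\gamma\,|\bU|\,\rmd x\,\rmd y\lesssim1$. In the half-plane $\Real z\ge0$ we have $|\rme^{-z}|\le1$ and
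\[
|\rme^{-z}-\rme^{-z'}|\le\min(2,|z-z'|)\le2|z-z'|^\gamma.
\]
Taking $z=\vartheta|x|+\rmi ky$ shows that the integral in \eqref{eq.a} is bounded and $\gamma$-H\"older in $(k,\vartheta)$. The vector in front of it is smooth. This proves the claim for $a_\pm$, hence for $b_\pm$ and $N$.
\end{proof}

\begin{proposition}\label{p.holder}
The functions $M^\pm$ and $M^{\rm int}$ are bounded and $\gamma$-H\"older continuous on $I$. So is $M^{\rm pl}$ if $I\cap\sexc=\varnothing$.
\end{proposition}

\begin{proof}
\emph{Step 1: the bulk components.} We drop the index $\pm$. As $b$ vanishes for $r=0$, Lemma \ref{l.a} gives $|b|\lesssim r^\gamma$ and $|\Delta b|\lesssim(|\Delta r|+\delta)^\gamma$, uniformly in $\varphi$. Since $(r+r')\,|\Delta r|\le|\Delta q|\lesssim\delta$,
\[
\big|\Delta|b|^2\big|\le(|b|+|b'|)\,|\Delta b|\lesssim\big((r+r')(|\Delta r|+\delta)\big)^\gamma\lesssim\delta^\gamma.
\]
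The claim follows from \eqref{eq.Mbulk}.

\emph{Step 2: the interface component.} The substitution $k=\rho\,\xi$ gives
\[
M^{\rm int}=\frac\rho\pi\,\Imag\int_{-1}^1\frac NW\,\rmd\xi.
\]
The integral is bounded because $|W|\gtrsim(1-\xi^2)^{1/2}$. It remains to prove that $\int_{-1}^1|\Delta(N/W)|\,\rmd\xi\lesssim\delta^\gamma$, where differences are now taken at fixed $\xi$.

The function $\theta_\pm^2=\rho^2\xi^2-q_\pm$ is Lipschitz in $\lambda$, uniformly in $\xi$. By \eqref{eq.theta}, $\theta_\pm$ and $\theta_\pm'$ lie in the same closed quadrant. So \eqref{eq.quadrant} gives $|\Delta\theta_\pm|=|\Delta(\theta_\pm^2)|/|\theta_\pm+\theta'_\pm|\lesssim\delta/|\theta_\pm|$. Together with Lemma \ref{l.a}, this yields
\begin{equation}\label{eq.h}
|\Delta N|\lesssim h^\gamma,\qquad|\Delta W|\lesssim h,\qquad\text{where}\quad h:=\delta+|\Delta\theta_+|+|\Delta\theta_-|\lesssim\min\Big(1,\ \frac{\delta}{\min_\pm|\theta_\pm|}\Big).
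\end{equation}
Let $d(\xi)$ be the distance from $|\xi|$ to the set formed by the four points $r_\pm/\rho$ and $r'_\pm/\rho'$ of $[0,1]$. For every nonnegative function $f$, we have $\int_{-1}^1f(d(\xi))\,\rmd\xi\le16\int_0^1f(u)\,\rmd u$. Moreover,
\begin{equation}\label{eq.d}
|\theta_\pm|^2\ge|\rho^2\xi^2-r_\pm^2|\gtrsim d\,\max(d,r_\pm),
\end{equation}
and the same inequality holds at $\lambda'$.

\textbf{Case (A): $\Oc\notin I$.} By \eqref{eq.algebra}, $|\theta_+|^2+|\theta_-|^2\ge|q_--q_+|\gtrsim1$. So $|W|\gtrsim1$ and $|W'|\gtrsim1$, by \eqref{eq.Wlow}. Since $|\theta_\pm|\gtrsim d$, \eqref{eq.h} gives
\[
|\Delta(N/W)|\lesssim h^\gamma\lesssim\delta^\gamma\,d^{-\gamma}.
\]
The integral of the right-hand side is $O(\delta^\gamma)$, because $\gamma<1$.

\textbf{Case (B): $\Oc\in I$.} Here $\gamma\le1/2$. At $\Oc$ we have $r_+=r_->0$. After subdividing $I$ and using case (A), we may thus assume that $r_\pm\gtrsim1$ on $I$. By \eqref{eq.d} and \eqref{eq.Wlow}, $|\theta_\pm|$, $|W|$ and $|W'|$ are then all $\gtrsim d^{1/2}$, and $h\lesssim\delta\,d^{-1/2}$. Hence
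\[
\Big|\Delta\frac NW\Big|\le\frac{|\Delta N|}{|W|}+|N'|\,\Big|\frac1{W'}-\frac1W\Big|\lesssim\delta^\gamma\,d^{-(1+\gamma)/2}+\min\big(d^{-1/2},\ \delta\,d^{-3/2}\big).
\]
Since $\int_0^\infty\min(u^{-1/2},\delta u^{-3/2})\,\rmd u=4\,\delta^{1/2}$, the integral is $O(\delta^\gamma+\delta^{1/2})=O(\delta^\gamma)$.

\emph{Step 3: the plasmonic component.} It is zero in the critical case, so let $\Oe\ne\Om$ and $\Op\notin I$. On $I\cap\overline\Lambda$, the functions $\tau^2$, $\kappa$, $1/\kappa$ and $1/(\mu_+^2-1)$ are smooth. By Lemma \ref{l.a}, the expression \eqref{eq.Mpl} has the form $\tau P$, with $|P|\lesssim1$ and $|\Delta P|\lesssim(\delta+|\Delta\tau|)^\gamma$. As $(\tau+\tau')\,|\Delta\tau|\lesssim\delta$ and $\tau\lesssim\tau^\gamma$, we get
\[
|\Delta(\tau P)|\lesssim|\Delta\tau|+\big(\tau\,(\delta+|\Delta\tau|)\big)^\gamma\lesssim|\Delta\tau|+\delta^\gamma.
\]
In case (A), $\tau\gtrsim1$ and so $|\Delta\tau|\lesssim\delta$. In case (B), $|\Delta\tau|\lesssim\delta^{1/2}\lesssim\delta^\gamma$. Finally $\tau P$ vanishes at $\Oc$, so its extension by zero is $\gamma$-H\"older on the whole of $I$.
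\end{proof}

\subsection{Proof of Theorem \ref{t.density}}\label{ss.operators}

By Proposition \ref{p.formula} and the density of $\cD$, the only possible eigenvalue in $\cO$ is $\Op$, in the critical case. Since $\bbE(\{\Op\})\Pac=0$, it follows in both cases that
\[
\big(\bbE(S)\Pac\bU,\bU\big)=\int_SM_{\bU}(\lambda)\,\rmd\lambda\qquad\text{for all }\bU\in\cD\text{ and all Borel sets }S\subset\cO.
\]
For each $\lambda$, the map $\bU\mapsto M_{\bU}(\lambda)$ is the quadratic form of a Hermitian sesquilinear form on $\cD$. On a compact interval $I\subset\cO\setminus\sexc$, Proposition \ref{p.holder} gives
\[
|M_{\bU}(\lambda)|\lesssim\|\bU\|_s^2,\qquad|M_{\bU}(\lambda')-M_{\bU}(\lambda)|\lesssim|\lambda'-\lambda|^\gamma\,\|\bU\|_s^2.
\]
By polarization and density, $M_{\bU}(\lambda)=\langle\bbM_\lambda\bU,\bU\rangle$ for a unique $\bbM_\lambda\in B(\cH_s,\cH_{-s})$, and $\|\bbM_{\lambda'}-\bbM_\lambda\|\lesssim|\lambda'-\lambda|^\gamma$. For negative frequencies, set $\bbM_{-\lambda}\bU:=\overline{\bbM_\lambda\overline{\bU}}$. The two sides of \eqref{eq.calculus} have the same quadratic form on $\cD$, so they are equal.\qed

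\section{The limiting absorption and limiting amplitude principles}\label{s.principles}

The remaining arguments are classical, and they do not distinguish the critical case. Fix $\omega\in\R\setminus\sexc$ and $\gamma\in\Gamma_{\{\omega\}}$. Choose $I=[\omega-2\ell,\omega+2\ell]$ so small that $I\cap\sexc=\varnothing$ and $\gamma\in\Gamma_I$. Put
\[
f_\zeta(\lambda):=\frac{\one_{\R\setminus I}(\lambda)}{\lambda-\zeta},\qquad Q_\lambda:=\frac{\bbM_\lambda-\bbM_\omega}{\lambda-\omega}.
\]
By Theorem \ref{t.density}, $\|Q_\lambda\|\lesssim|\lambda-\omega|^{\gamma-1}$, so $Q$ is Bochner integrable on $I$.

\subsection{Proof of Theorem \ref{t.abs}}

For non-real $\zeta$, formula \eqref{eq.calculus} gives
\[
\Rac(\zeta)=f_\zeta(\bbA)\Pac+R_I(\zeta),\qquad R_I(\zeta):=\int_I\frac{\bbM_\lambda}{\lambda-\zeta}\,\rmd\lambda.
\]
The first term is holomorphic near $\omega$, with values in $B(\cH)$. For the second we use the argument of Hardy and Littlewood \cite{HL}. If $\zeta=\alpha+\rmi\eta$ with $|\alpha-\omega|\le\ell$ and $\eta\ne0$, then
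\[
\frac{\rmd R_I}{\rmd\zeta}=\int_I\frac{\bbM_\lambda-\bbM_\alpha}{(\lambda-\zeta)^2}\,\rmd\lambda+\bbM_\alpha\int_I\frac{\rmd\lambda}{(\lambda-\zeta)^2},
\]
and therefore
\[
\Big\|\frac{\rmd R_I}{\rmd\zeta}\Big\|\lesssim\int_\R\frac{|u|^\gamma\,\rmd u}{u^2+\eta^2}+\frac1{\ell+|\eta|}\lesssim|\eta|^{\gamma-1}.
\]
Let $\zeta,\zeta'\in\bbC^\pm$ be two such points, and $\delta=|\zeta'-\zeta|$. Integration along the polygonal path with vertices $\zeta$, $\zeta\pm\rmi\delta$, $\zeta'\pm\rmi\delta$, $\zeta'$ gives $\|R_I(\zeta')-R_I(\zeta)\|\lesssim\delta^\gamma$. So $\Rac$ has a $\gamma$-H\"older extension to a neighbourhood of $\omega$ in $\overline{\bbC^\pm}$.

This applies at each real point $\omega$ of $\cK$, since $\Gamma_\cK\subset\Gamma_{\{\omega\}}$. Near the other points of $\cK$, $\Rac$ is holomorphic. A locally $\gamma$-H\"older function on a compact set is $\gamma$-H\"older, which proves the theorem.\qed

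\medskip
Since $\int_I(\lambda-\omega\mp\rmi\eta)^{-1}\rmd\lambda\to\pm\rmi\pi$ as $\eta\searrow0$, dominated convergence also gives the boundary values:
\begin{equation}\label{eq.plemelj}
\Rac^\pm(\omega)=f_\omega(\bbA)\Pac+\int_IQ_\lambda\,\rmd\lambda\pm\rmi\pi\,\bbM_\omega.
\end{equation}

\subsection{Proof of Theorem \ref{t.amp}}

The sum in \eqref{eq.amp} equals $\bU(t)-\Pac\bU(t)$, and the assertions about it follow from Proposition \ref{p.point}. We have to show that $\rmi\,\rme^{\rmi\omega t}\Pac\bU(t)\to\Rac^+(\omega)\bG$ in $\cH_{-s}$. Note that
\[
\rmi\,\rme^{\rmi\omega t}\phi_{\omega,t}(\lambda)=\frac{1-\rme^{-\rmi(\lambda-\omega)t}}{\lambda-\omega}.
\]
With $\bV:=f_\omega(\bbA)\Pac\bG$, formulas \eqref{eq.calculus} and \eqref{eq.plemelj} thus yield
\begin{multline*}
\rmi\,\rme^{\rmi\omega t}\Pac\bU(t)-\Rac^+(\omega)\bG\\
=\rmi\Big(\int_{-2\ell}^{2\ell}\frac{\sin ut}{u}\,\rmd u-\pi\Big)\bbM_\omega\bG-\int_I\rme^{-\rmi(\lambda-\omega)t}\,Q_\lambda\bG\,\rmd\lambda-\rme^{\rmi\omega t}\,\rme^{-\rmi\bbA t}\,\bV.
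\end{multline*}
As $t\to+\infty$, the first term tends to $0$ by Dirichlet's integral. The second tends to $0$ by the Riemann--Lebesgue lemma for Bochner integrals.

For the third term, let $(S_n)$ be an increasing sequence of compact sets with union $\R\setminus\sexc$. As $\sexc$ is finite, $\bbE(\sexc)\Pac=0$. Hence $\rme^{-\rmi\bbA t}\,\bbE(S_n)\bV\to\rme^{-\rmi\bbA t}\,\bV$ in $\cH$, uniformly in $t$. For fixed $n$,
\[
\rme^{-\rmi\bbA t}\,\bbE(S_n)\bV=\int_{S_n}\rme^{-\rmi\lambda t}f_\omega(\lambda)\,\bbM_\lambda\bG\,\rmd\lambda
\]
tends to $0$ in $\cH_{-s}$, again by the Riemann--Lebesgue lemma. So the third term tends to $0$ as well.\qed

\section{The two principles at $\omega=\pm\Op$ in the non-critical case}\label{s.threshold}

\subsection{Functional framework and main result}

When $\Oe\ne\Om$, the wavenumber $\kappa$ of the plasmons tends to infinity at $\Op$. Following \cite[\S5]{CHJ2}, we compensate for this by regularity along the interface. Let $\cX_s$ be the space of fields $\bU\in\cH_s$ such that $\partial_y\bU$, $\partial_y^2\bH$ and $\partial_y^2\bK$ have finite norm $\|\cdot\|_s$, with its natural Hilbert norm. We have
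\[
\cX_s\subset\cH_s\subset\cH\subset\cH_{-s}\subset\cX_s^*.
\]
No derivative in $x$ is involved, so $\cD$ is dense in $\cX_s$, by truncation and mollification. The following is the main theorem of \cite[\S5]{CHJ2}.

\begin{theorem}\label{t.threshold}
Let $\Oe\ne\Om$, $s>1/2$ and $\gamma\in(0,s-1/2)\cap(0,1/3]$. The map $\Rac:\bbC^\pm\to B(\cX_s,\cX_s^*)$ has an extension $\Rac^\pm$ to $\overline{\bbC^\pm}\setminus\{0,\pm\Om\}$ which is $\gamma$-H\"older continuous on compact sets. For $\omega=\pm\Op$ and $\bG\in\cX_s\cap\Hdiv$,
\[
\lim_{t\to+\infty}\big\|\bU(t)+\rmi\,\rme^{-\rmi\omega t}\Rac^+(\omega)\bG\big\|_{\cX_s^*}=0.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t.threshold}}

It suffices to prove that $M^{\rm pl}$ is bounded and $\gamma$-H\"older near $\Op$, uniformly for $\bU\in\cD$ with $\|\bU\|_{\cX_s}\le1$. Indeed, Proposition \ref{p.holder} covers the other components and the other frequencies. Then \S\ref{ss.operators} and \S\ref{s.principles} apply with $\cX_s$, $\cX_s^*$ and $\{0,\pm\Om\}$ in place of $\cH_s$, $\cH_{-s}$ and $\sexc$.

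We take $\lambda,\lambda'\in\Lambda$ close to $\Op$ and use the notation of \S\ref{ss.holder}. Call a function of $\lambda$ \emph{regular} if it extends smoothly across $\Op$. By \eqref{eq.tau}, $\kappa^{-2}$ is regular and vanishes at $\Op$. Let $k=\kappa$ or $k=-\kappa$, so that $\theta_-=\tau$ and $\theta_+=-\mu_+\tau$. Since $\tau/\kappa=(1-\lambda^2\kappa^{-2})^{1/2}$, the ratios $\theta_\pm/\kappa$ are regular and equal to $1$ at $\Op$. Using $|\mu_+^2-1|=|q_--q_+|/\tau^2$ in \eqref{eq.Mpl}, we find
\begin{equation}\label{eq.Mthr}
M^{\rm pl}=\beta\sum_{k=\pm\kappa}\frac{|z|^2}{\kappa},\qquad z:=\kappa^{3/2}\sum_\pm a_\pm(k,\theta_\pm,\lambda),
\end{equation}
where $\beta:=\lambda\mu_+^2(\tau/\kappa)^3/|q_--q_+|$ is regular.

Put $\bY:=(\partial_yE,\partial_y^2\bH,\partial_yJ,\partial_y^2\bK)$ and $\chi_\theta(x):=\theta^{1/2}\rme^{-\theta|x|}$ for $\theta>0$. The components of $\hat\bU$ are those of $\hat\bY$ divided by $\rmi k$ (for $E$ and $J$) or by $-k^2$ (for $\bH$ and $\bK$). So \eqref{eq.a} gives
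\[
z=\sum_\pm\boldsymbol{v}_\pm(\lambda)\cdot\int_{\pm x>0}\chi_{\theta_\pm}(x)\,\hat\bY(x,k)\,\rmd x,
\]
with regular vectors $\boldsymbol{v}_\pm$. Since $\int(1+|y|)^\gamma\,\|\bY(\cdot,y)\|_{L^2(\R)}\,\rmd y\lesssim1$, the map $k\mapsto\hat\bY(\cdot,k)\in L^2(\R)^6$ is bounded and $\gamma$-H\"older on the whole line, as in Lemma \ref{l.a}. Also $\|\chi_\theta\|_{L^2}=1$ and $\|\partial_\theta\chi_\theta\|_{L^2}=1/(2\theta)$, whence
\[
\|\Delta\chi_{\theta_\pm}\|_{L^2}\le\min(2,|\Delta\log\theta_\pm|)\lesssim\delta+\min(1,|\Delta\kappa|).
\]
It follows that $|z|\lesssim1$ and $|\Delta z|\lesssim\delta+|\Delta\kappa|^\gamma$.

By symmetry, assume that $\kappa\le\kappa'$. Both $(1/\kappa-1/\kappa')^2$ and $(\kappa'-\kappa)/(\kappa')^3$ are at most $\kappa^{-2}-(\kappa')^{-2}$, which is $O(\delta)$. Therefore
\[
\Big|\Delta\frac{|z|^2}{\kappa}\Big|\lesssim\Big(\frac1\kappa-\frac1{\kappa'}\Big)+\frac{\delta+(\kappa'-\kappa)^\gamma}{\kappa'}\lesssim\delta^{1/2}+\delta^\gamma\,(\kappa')^{3\gamma-1}\lesssim\delta^\gamma,
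\]
because $\gamma\le1/3$. By \eqref{eq.Mthr}, $M^{\rm pl}$ is $\gamma$-H\"older on $\Lambda$ near $\Op$. It is $O(1/\kappa)$, so it tends to $0$ at $\Op$, and its extension by zero is $\gamma$-H\"older too.\qed

\appendix
\section{Appendix: proof of Proposition \ref{p.point}}

Proposition \ref{p.point} was not used in \S\ref{s.density}. Proposition \ref{p.formula} and conjugation show that there is no eigenvalue outside the stated list.

\textbf{The eigenvalues $\pm\Op$.} Let $\Oe=\Om$ and $\zeta=\Op$. For $|k|>\Op$ we have $\theta_\pm>0$ and $W=0$. Then $L\psi=0$, so $\bbV\psi$ is an eigenvector of $\bbA_k$, by the proof of Lemma \ref{l.res}. The fields $\hat\bU=c(k)\,\bbV\psi$, with $c\in C_c^\infty(\Op,\infty)$, form an infinite-dimensional space of eigenvectors of $\bbA$ for $\Op$. Their conjugates are eigenvectors for $-\Op$.

\textbf{The eigenvalues $0$ and $\pm\Om$.} By \eqref{eq.A}, $(0,\nabla u,0,0)\in\ker\bbA$ for $u\in C_c^\infty(\R^2_-)$, and $(0,\nabla u,0,\pm\rmi\nabla u)\in\ker(\bbA\mp\Om)$ for $u\in C_c^\infty(\R^2_+)$. So these eigenvalues have infinite multiplicity, and every field orthogonal to the three eigenspaces belongs to $\Hdiv$.

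Conversely, let $\bbA\bU=\lambda\bU$ with $\lambda\in\{0,\pm\Om\}$. We show that $\bU\perp\Hdiv$.

If $\lambda=0$, the last two equations give $E=0$ and $\bH=0$ in $\R^2_+$. The first two then give $J=0$ and $\bK=0$, and next $\curl\bH=0$ and $\nabla E=0$ in $\R^2$. Hence $E=0$.

If $\lambda=\pm\Om$, then $\bK=\pm\rmi\one_+\bH$, and the second equation becomes $\bcurl E=\rmi\lambda\one_-\bH$. Thus $E=0$ in $\R^2_+$, and $J=0$. In $\R^2_-$, $E$ solves $(\partial_x^2+\partial_y^2+\lambda^2)E=0$ with zero trace. Its odd extension is a square-integrable solution in the plane, so it vanishes, by Fourier transform. Hence $E=0$, $\one_-\bH=0$ and $\curl\bH=0$.

In both cases, $E=J=0$, the field $\bH$ is curl-free in $\R^2$ and vanishes in one half-plane, and $\bK$ is a multiple of $\one_+\bH$. Now let $\bF$ be an $L^2$ field which is divergence-free in the other half-plane. Extend $F_x$ evenly and $F_y$ oddly in $x$. The extension is divergence-free in $\R^2$: its integral against a gradient $\nabla u$ equals the integral of $\bF$ against the gradient of $u(x,y)-u(-x,y)$, and this function vanishes on the interface. Curl-free and divergence-free fields of $L^2(\R^2)^2$ are orthogonal, by Plancherel's theorem. So $\bH\perp\bF$, which proves that $\bU\perp\Hdiv$.\qed

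\end{document}
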